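\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SP}{\mathcal S_P}
\newcommand{\SO}{\mathcal S_O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uu}{\underline u}
\newcommand{\ou}{\overline u}
\newcommand{\uw}{\underline w}
\newcommand{\ow}{\overline w}

\begin{document}
\title[Uniqueness and classification of blow-up solutions]
{Boundary blow-up of Bieberbach--Rademacher type with an arbitrary weight:
a uniqueness criterion and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the uniqueness of the positive
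solution of $-\Delta u=au-b(x)f(u)$ in $\Omega$, $u|_{\partial\Omega}=\infty$.
The nonlinearity is of exponential type (e.g., $e^u-1$, $\sinh u$,
$u\exp(u^\gamma)$ or $\exp(e^u)-e$). The weight $b\geq0$ is any H\"older function
whose interior zeros form a compact set; it may decay at $\partial\Omega$ in an
arbitrary way. The condition is a linear Phragm\'en--Lindel\"of property of the
function $\Psi=f^{-1}(1/(d^2b))$, where $d$ is the distance to the boundary.
For smooth $b$ we classify all the solutions and find their blow-up rates: they
are in one-to-one correspondence with, and asymptotic to, the blow-up solutions
of the obstacle problem for $\Delta+a$ with obstacle $\Psi$. When $\Psi$ varies
moderately the criterion is geometric: uniqueness holds if and only if every
Lipschitz graph on which $\Psi$ is integrable meets $\partial\Omega$ in a null
set of an explicit Hausdorff content.
\end{abstract}
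\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^N$ $(N\geq2)$ be a bounded domain with smooth
boundary and put $d(x)=\dist(x,\partial\Omega)$. We study the equation
\begin{equation}\tag{$P$}
-\Delta u=au-b(x)f(u)\quad\mbox{in }\Omega,
\end{equation}
where $a\in\mathbb R$ and $b\geq0$. A positive solution with $u(x)\to\infty$ as
$d(x)\to0$ is called a \emph{large solution}.

The subject goes back to Bieberbach \cite{bi} and Rademacher \cite{rad}, who
treated $\Delta u=e^u$ in dimensions two and three. Keller \cite{ke} and Osserman
\cite{os} determined the increasing nonlinearities for which $\Delta u=f(u)$ has
large solutions. Loewner and Nirenberg \cite{ln}, Bandle and Marcus \cite{bm} and
Lazer and McKenna \cite{lm} obtained uniqueness by showing that all large solutions
blow up at the same rate. More general uniqueness theorems for the autonomous
equation can be found in \cite{mv03}, \cite{cdg} and \cite{kim}.

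Weights that vanish on $\partial\Omega$ arise from the degenerate logistic equation
(see \cite{dh}, \cite{gls}). C\^{\i}rstea and R\u adulescu \cite{ccm} settled the
existence question for $(P)$ when $f(u)/u$ is increasing. In \cite{cr02} they
brought Karamata's theory to bear on uniqueness. In \cite{cr} they applied it to
nonlinearities of exponential type, and found the blow-up rate and proved uniqueness
when $b$ is asymptotic to a regularly varying function of $d(x)$. They also pointed
out how difficult both questions are for a general weight.

Later work has relaxed the hypotheses on $b$. L\'opez-G\'omez, Maire and V\'eron
\cite{lmv} prove uniqueness when $b$ is locally monotone in a direction transversal
to the boundary and local barriers exist. For $a=0$ and $f(u)=u^p$, Shishkov
\cite{sh} proves it when $b\geq\exp(-\omega(d)/d)$ with a suitable Dini modulus
$\omega$. These conditions are only sufficient, and \cite{lmv} singles out the
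problem of characterizing the absorption terms for which uniqueness holds.

The closest result in that direction known to us concerns the equation
$\Delta u=|H|^2e^{2u}$ in the unit disc, with $H$ holomorphic. Ivrii \cite{iv}
observed that the increasing limit of the solutions with finite boundary data may
differ from the maximal solution, and showed that the two agree exactly when an
associated inner function is a maximal Blaschke product. His argument rests on
Liouville's representation of solutions by holomorphic maps. It relates the question
to invariant subspaces of Bergman spaces, where Beurling--Carleson sets play a
decisive role by the theorem of Korenblum \cite{ko} and Roberts \cite{ro}; see also
\cite{in}.

Our purpose is to characterize uniqueness, in every dimension and for every H\"older
weight that is positive near the boundary, when $f$ is of exponential type. For
smooth weights we also describe all large solutions and their blow-up rates. In
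general the rate at $x$ is not determined by $d(x)$ and $b(x)$. It is given by a
subharmonic envelope of $f^{-1}(1/(d^2b))$.

Obstacle problems are known to appear as limits of semilinear equations when an
exponent tends to infinity (see \cite{ddm}, \cite{be}). Here the equation is fixed,
and the approach to the boundary plays the part of that limit. Power nonlinearities
are not covered, and our criterion is in fact false for them (Remark~\ref{power}).

\section{Framework and main results}

Throughout the paper $f\in C^1[0,\infty)$ satisfies
\begin{equation}\tag{$A_1$}
f\geq0\ \mbox{ and }\ f(t)/t\ \mbox{ is strictly increasing on }(0,\infty),
\end{equation}
\begin{equation}\tag{$R$}
\liminf_{t\to\infty}\frac{\log f(\lambda t)}{\log f(t)}>1
\quad\mbox{for every }\lambda>1.
\end{equation}
Condition $(R)$ holds if $\log f(t)$ is asymptotic to a function $g(t)$ such that
$g(t)/t^\gamma$ is nondecreasing for some $\gamma>0$. It therefore holds whenever
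$t\mapsto f((\log_m t)^\alpha)$ varies regularly with positive index, where
$\alpha>0$ and $\log_m$ is the iterated logarithm. This is the model class of
\cite{cr}. Slower functions such as $\exp((\log t)^2)$, which the main theorem of
\cite{cr} allows, are excluded.

On the weight we assume only that
\begin{equation}\tag{$B$}
b\in C^{0,\mu}(\overline\Omega)\ (0<\mu<1),\quad b\geq0,\quad
Z:=\{x\in\Omega:\ b(x)=0\}\ \mbox{is compact}.
\end{equation}
Let $\lambda_{\infty,1}$ be the supremum of the first Dirichlet eigenvalues of
$-\Delta$ in the open neighbourhoods of $Z$, with $\lambda_{\infty,1}=\infty$ if
$Z=\emptyset$. If $Z$ is the closure of a smooth domain, this is the first eigenvalue
of that domain, which is the existence threshold found in \cite{ccm}. We always take
$a<\lambda_{\infty,1}$.

We write $g_1\asymp g_2$ if $g_1/g_2$ lies between two positive constants, and
$g_1\sim g_2$ if $g_1/g_2\to1$ as $d(x)\to0$. Put $L=\Delta+a$ and
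$S_\delta=\{x\in\Omega:\ d(x)<\delta\}$. Fix $\delta_0>0$ so small that normal
coordinates are valid, and $b>0$, in $S_{2\delta_0}$.

\begin{definition}\label{def}
Let $\Psi$ be a positive continuous function on $\Omega$ such that
\begin{equation}\label{psi}
\Psi(x)=f^{-1}\Big(\frac1{d(x)^2\,b(x)}\Big)\quad\mbox{for }d(x)\leq\delta_0,
\end{equation}
and put $\Psi=\infty$ on $\partial\Omega$. A \emph{solution of the obstacle problem}
is a function $w\in C(\Omega)$ with
\begin{equation}\tag{$O$}
0<w\leq\Psi,\qquad Lw\geq0\ \mbox{ in }\Omega,\qquad Lw=0\ \mbox{ in }\{w<\Psi\}.
\end{equation}
It is \emph{large} if $w(x)\to\infty$ as $d(x)\to0$. We set
\begin{gather*}
\SO=\{z\in C(\Omega):\ 0\leq z\leq\Psi,\ Lz\geq0\},\\
\ow=\sup\{z:\ z\in\SO\},\qquad \uw=\sup\{z:\ z\in\SO,\ z\mbox{ bounded}\}.
\end{gather*}
An open set $D\subset\Omega$ is \emph{$\Psi$-finite} if it carries a positive
continuous function $s$ with
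\begin{equation}\label{maj}
Ls\leq0\ \mbox{ in }D,\qquad
\liminf_{x\to y}s(x)\geq\Psi(y)\ \mbox{ for all }y\in\partial D.
\end{equation}
\end{definition}

The results below hold for any choice of $\Psi$ away from the boundary. When $a=0$,
$\ow$ is the greatest subharmonic minorant of $\Psi$. In that case, by the classical
theory of the Dirichlet problem \cite{ag}, $D$ is $\Psi$-finite exactly when
$\Psi|_{\partial D}$ is integrable for the harmonic measure of each component of $D$.

Our first main result is the following.

\begin{theorem}\label{teo1}
Let $(A_1)$, $(R)$ and $(B)$ hold and let $a<\lambda_{\infty,1}$. Then $(P)$ has a
minimal large solution $\uu$ and a maximal large solution $\ou$, and
\begin{equation}\label{comp}
\uu\asymp\uw,\qquad \ou\asymp\ow\quad\mbox{in }\Omega.
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $(P)$ has exactly one large solution;
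\item[(ii)] $\ow=\uw$;
\item[(iii)] $\ow/\uw$ is bounded;
\item[(iv)] if $h\in\SO$ and the set $\{h>0\}$ is $\Psi$-finite, then $h\equiv0$.
\end{itemize}
\end{theorem}

By (iii), for given $a$ and $\Omega$, uniqueness depends on $b$ and $f$ only through
the order of magnitude of $\Psi$. For $f(u)=e^u-1$, for instance, it depends only on
the order of magnitude of $\log(1/(db))$ near $\partial\Omega$.

For exact asymptotics we use a little more regularity. Given $\kappa>0$, we say that
$b$ satisfies $(H_\kappa)$ if there are $c,q>0$ such that, for every $x$ close to
$\partial\Omega$, some radius $r$ with $c\,d(x)b(x)^\kappa\leq r\leq d(x)/2$ has the
property
\begin{equation}\tag{$H_\kappa$}
\big|\{y\in B_r(x):\ b(y)<\tau\,b(x)\}\big|\leq c^{-1}\tau^q\,|B_r(x)|
\quad\mbox{for all }\tau>0.
\end{equation}
We say that $(H)$ holds if $(H_\kappa)$ holds for every $\kappa>0$. By
Lemma~\ref{type}, \emph{every $b\in C^\infty(\overline\Omega)$ satisfying $(B)$ has
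property $(H)$}, and so do the regularly varying weights of \cite{cr}.

\begin{theorem}\label{teo2}
In addition to the hypotheses of Theorem~\ref{teo1}, assume $(H)$. For each large
solution $u$ of $(P)$ there is exactly one large solution $w$ of $(O)$ such that
\[
\lim_{d(x)\to0}\frac{u(x)}{w(x)}=1.
\]
The map $u\mapsto w$ is an order-preserving bijection between the large solutions of
$(P)$ and those of $(O)$. In particular, $\uu\sim\uw$ and $\ou\sim\ow$.
\end{theorem}

If $\Psi$ essentially depends on the distance alone, the envelopes can be computed.

\begin{cor}\label{dist}
Assume the hypotheses of Theorem~\ref{teo1}. Let $\Phi$ be any positive continuous
function on $(0,\delta_0]$ and let $\widehat\Phi$ be its greatest convex minorant.
If $\Psi\asymp\Phi(d)$ near $\partial\Omega$, then $(P)$ has a unique large solution
$u$, and $u\asymp\widehat\Phi(d)$ near $\partial\Omega$. If $\Psi\sim\Phi(d)$ and
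$(H)$ holds, then $u\sim\widehat\Phi(d)$.
\end{cor}

For the model class and the weights of \cite{cr}, $\Phi(t)$ may be taken to be a
multiple of $[\log_m(1/t)]^\alpha$, which is convex near $0$, and we recover the rate
found there. Neither monotonicity nor regular variation is needed, however. If
$f(u)=e^u-1$ and $b=\exp\{-(2+\sin(1/d))/d\}$, then $u\sim1/d$, whereas $d\,\Psi$
oscillates between $1$ and $3$.

We next turn the criterion into a geometric one. Let $\nu$ be the inner unit normal.
For $\xi\in\partial\Omega$ put
\[
\psi(\xi,t)=\Psi(\xi+t\nu(\xi))\quad(0<t\leq\delta_0),\qquad\psi(\xi,0)=\infty.
\]
We say that $\Psi$ \emph{varies moderately} if there are $\gamma\in(0,1)$ and $C$
such that
\begin{equation}\tag{$M$}
\frac1C\Big(\frac st\Big)^\gamma\leq\frac{\psi(\xi,s)}{\psi(\eta,t)}
\leq C\Big(\frac ts\Big)^\gamma
\quad\mbox{if }0<s\leq t\leq\delta_0,\ |\xi-\eta|\leq t.
\end{equation}
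This is the case, for example, if $d\,|\nabla\Psi|\leq\gamma\Psi$ near
$\partial\Omega$. For $E\subset\partial\Omega$ define the content
\[
\mathcal H_\Psi(E)=\inf\Big\{\sum_i r_i^{N-1}\psi(\xi_i,r_i):\
E\subset\bigcup_iB_{r_i}(\xi_i),\ \xi_i\in\partial\Omega,\ 0<r_i\leq\delta_0\Big\}.
\]

\begin{theorem}\label{teo3}
In addition to the hypotheses of Theorem~\ref{teo1}, assume $(M)$. Then $(P)$ has a
unique large solution if and only if, for every Lipschitz function
$\rho:\partial\Omega\to[0,\delta_0]$,
\begin{equation}\label{geo}
\int_{\partial\Omega}\psi(\xi,\rho(\xi))\,dS(\xi)<\infty
\quad\Longrightarrow\quad\mathcal H_\Psi(\{\rho=0\})=0.
\end{equation}
In particular, uniqueness does not depend on $a$.
\end{theorem}

For $\psi=\log(1/t)$ and $\rho$ comparable to the distance to a closed set, the
integrability in (\ref{geo}) is the Beurling--Carleson condition. Thus
Theorem~\ref{teo3} is a counterpart of the Korenblum--Roberts theorem for equation
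$(P)$.

\begin{example}\label{ex}
Let $0<\beta<1$ and let $E\subset\partial\Omega$ be a compact Ahlfors regular set of
dimension $N-1-\beta$. For $\alpha>0$ take $f(u)=e^u-1$ and the Lipschitz weight
\[
b=e^{-W},\qquad W(x)=d(x)^{-\alpha}+d(x)^{1/2}\dist(x,E)^{-\beta-1/2}.
\]
Then \emph{the large solution is unique if and only if $\alpha\geq\beta$.}

Indeed, $\Psi\asymp W$. If $\alpha\geq\beta$, then $W\asymp d^{-\alpha}$ and
Corollary~\ref{dist} applies. If $\alpha<\beta$, then $(M)$ holds with
$\gamma=\max\{\beta,1/2\}$. Put $\rho_E=\dist(\cdot,E)$ and $\rho=c\rho_E^k$, with
$1<k<\beta/\alpha$ and $c$ small. Then
\[
\psi(\xi,\rho(\xi))\leq C\big(\rho_E(\xi)^{-k\alpha}+\rho_E(\xi)^{(k-1)/2-\beta}\big),
\]
which is integrable because $\{\rho_E<r\}$ has area $O(r^\beta)$. On the other hand,
$r^{N-1}\psi(\xi,r)\geq c\,r^{N-1-\beta}$ whenever $B_r(\xi)$ meets $E$. Hence
$\mathcal H_\Psi(E)>0$ and (\ref{geo}) fails.
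\end{example}

\begin{remark}\label{power}
A growth condition such as $(R)$ cannot be omitted. Take $a=0$, $f(u)=u^p$ and
$b=d^{-2}W^{1-p}$, with $W$ as above, $\alpha<\beta$ and $\alpha(p-1)\geq3$. Then $b$
is Lipschitz and $\Psi=W$, so $\ow\neq\uw$. Yet $b$ is bounded below by a power of
$d$, and the large solution is unique by \cite[Theorem~1.1]{sh}.
\end{remark}

\begin{remark}
Our results apply to the equation $\Delta u=b(x)e^u$ itself. For $C$ large, $2+|x|^2$
is a subsolution of $\Delta v=e^{-C}be^v$. By comparison, every large solution
$v=u+C$ satisfies $v\geq2$. The same is true after $e^v$ is modified on $[0,2]$ so
that $(A_1)$ holds. The two equations therefore have the same large solutions.
\end{remark}

\section{Auxiliary results}

Differential inequalities are understood in the sense of distributions. We use
freely Kato's inequality, the strong maximum principle and the usual gluing of
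subsolutions. Put
\[
\SP=\{v\in C(\Omega):\ v\geq0,\ Lv\geq bf(v)\}.
\]
The elements of $\SP$ and $\SO$ are the \emph{subsolutions} of $(P)$ and $(O)$. A
positive continuous function $s$ on an open set is a \emph{supersolution} of $(P)$ if
$Ls\leq bf(s)$. It is a supersolution of $(O)$ if $Ls\leq0$ in $\{s<\Psi\}$. Note
that $\Psi(x)\to\infty$ as $d(x)\to0$, since $b$ is bounded.

\begin{lemma}\label{growth}
{\rm(i)} For each $A>1$ there is $K>1$ such that $f(t)^A\leq f(Kt)$ for large $t$.
Any given $K>1$ will do if $A$ is close enough to $1$.

{\rm(ii)} For $\lambda>1$ and $m>0$ we have $f(\lambda t)\geq t^mf(t)$ for large $t$.
\end{lemma}

\begin{proof}
By $(R)$, for each $\lambda>1$ there is $\eta>0$ with
$f(\lambda t)\geq f(t)^{1+\eta}$ for large $t$. Iterating this inequality gives (i).
It also gives $\log f(t)\geq t^\beta$ for some $\beta>0$ and large $t$. Then
$f(\lambda t)/f(t)\geq\exp(\eta t^\beta)$, which implies (ii).
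\end{proof}

\begin{lemma}\label{type}
Every weight satisfying $(B)$ has property $(H_{1/\mu})$. If $b$ is comparable near
$\partial\Omega$ to a function in $C^k(\overline\Omega)$, it has property
$(H_{1/k})$. If it is comparable to a regularly varying function of $d$, it has
property $(H)$.
\end{lemma}

\begin{proof}
In the first case $b\geq b(x)/2$ on the ball of radius
$r=\min\{d(x)/2,\,c\,b(x)^{1/\mu}\}$ about $x$, if $c$ is small. In the third case
$b\asymp b(x)$ on $B_{d(x)/2}(x)$.

In the second case we may assume $b\in C^k(\overline\Omega)$. Put
$r=\min\{d(x)/2,\,c\,b(x)^{1/k}\}$ and $g(y)=b(x+ry)/b(x)$ for $|y|<1$. Then $g(0)=1$
and $|D^kg|\leq Cc^k$. Let $A_i=\max_{|e|=1}|\partial_e^ig(0)|$, and choose $j<k$
maximizing $\Lambda^jA_j$, where $\Lambda>1$. Thus $A_j\geq\Lambda^{-j}$, and
$A_i\leq\Lambda^{j-i}A_j$ for $j<i<k$.

Take first $\Lambda$ large and then $c$ small, independently of $x$. By Taylor's
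formula, $|\partial_e^jg|\geq A_j/2\geq\Lambda^{-k}/2$ on the unit ball, for a
suitable direction $e$. If $j=0$ we are done. If $j\geq1$, we use the sublevel set
estimate (see \cite{ccw}): a function of one variable with $|\varphi^{(j)}|\geq1$ on
an interval satisfies $|\{|\varphi|<\tau\}|\leq C_j\tau^{1/j}$. Applied on the
segments parallel to $e$, it gives $(H_{1/k})$ with $q=1/k$.
\end{proof}

\begin{lemma}[Comparison]\label{cp}
Let $z$ be a subsolution of $(P)$ or of $(O)$, and let $s$ be a supersolution of the
same problem in a domain $D\subset\Omega$. If $z/s$ attains a maximum $t>1$ in $D$,
then $z=ts$ in $D$. Consequently, if $\limsup z/s\leq1$ at every point of
$\partial D$, then $z\leq s$ in $D$.
\end{lemma}

\begin{proof}
We have $z-ts\leq0$ in $D$. Consider a neighbourhood of a point of equality. For
$(O)$ we have $s<z\leq\Psi$ there, so $L(z-ts)\geq0$. For $(P)$, condition $(A_1)$
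gives
\[
L(z-ts)\geq b\,(f(z)-f(ts))\geq C(z-ts).
\]
In both cases $z=ts$ near that point, by the strong maximum principle. Since $D$ is
connected, the claim follows.
\end{proof}

The next lemma is an estimate of Keller--Osserman type.

\begin{lemma}\label{ko}
There are $K>1$ and $\delta>0$ such that $v\leq K\Psi$ in $S_\delta$ for every
$v\in\SP$. Under $(H)$ any $K>1$ may be taken, with $\delta$ depending on $K$.
Moreover, $\SP$ is uniformly bounded on compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
Assume $(H_\kappa)$ and fix $\varepsilon\in(0,1/4)$. The constants below do not
depend on $v$ or $x$. Let $x$ be close to $\partial\Omega$, let $v(x)\geq1$, and let
$r$ be given by $(H_\kappa)$.

Choose a point $y$ maximizing $(1-|y-x|/r)\,v(y)$ over $\overline{B_r(x)}$. Put
$t=v(y)$ and $\omega=1-|y-x|/r$. Then $\omega t\geq v(x)$, so that $t\geq v(x)$ and
$\omega\geq1/t$. Let $\varrho=\eta\omega r$ and $B=B_\varrho(y)$, where
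$\eta\in(0,\varepsilon/20]$ is a small constant. By the choice of $y$,
\[
v\leq t/(1-2\eta)\leq(1+4\eta)t\quad\mbox{in }B_{2\varrho}(y).
\]
Since $\Delta v\geq-2|a|t$ there, the mean of $v$ over $B$ is at least
$(1-C\varrho^2)t\geq(1-\eta)t$. Hence the nonnegative function $(1+4\eta)t-v$ has mean
at most $5\eta t$ over $B$. It follows that $v\geq(1-\varepsilon)t$ on at least three
quarters of $B$.

Since $|B|=(\eta\omega)^N|B_r(x)|$, condition $(H_\kappa)$ gives
$b\geq c\,\omega^{N/q}b(x)$ on at least three quarters of $B$. Testing $Lv\geq bf(v)$
with a cut-off function supported in $B_{2\varrho}(y)$, we obtain
\[
c\,\omega^{N/q}\,b(x)f((1-\varepsilon)t)\leq\frac1{|B|}\int_Bbf(v)
\leq\frac{Ct}{\varrho^2}.
\]
Now $r^2b(x)\geq c\,(d(x)^2b(x))^{1+2\kappa}=c\,f(\Psi(x))^{-1-2\kappa}$. Therefore
\[
f((1-\varepsilon)t)\leq C\,t^{3+N/q}f(\Psi(x))^{1+2\kappa}.
\]
By Lemma~\ref{growth}(ii), either $t\leq C$ or
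$f((1-2\varepsilon)t)\leq f(\Psi(x))^{1+2\kappa}$. The first two assertions now follow
from Lemma~\ref{growth}(i), Lemma~\ref{type} and the fact that $\Psi\to\infty$.

Since $a<\lambda_{\infty,1}$, there is a smooth positive function $\varphi$ on
$\overline\Omega$ with $L\varphi=0$ near $Z$. Let $\delta'<\delta$. As
$f(t)/t\to\infty$, the function $M\varphi$ is a supersolution of $(P)$ in
$\{d>\delta'\}$ for large $M$. If also $M\varphi\geq K\Psi$ on $\{d=\delta'\}$, then
Lemma~\ref{cp} gives $v\leq M\varphi$ in $\{d>\delta'\}$.
\end{proof}

The link between the two problems is a single operation which turns a subsolution
of either problem into a subsolution of both.

\begin{lemma}[Transfer]\label{tr}
There are $\theta\in(0,1)$, $C>0$ and a map $T:\SP\cup\SO\to\SP\cap\SO$ such that
\[
\theta z-C\leq Tz\leq\theta z\quad\mbox{in }\Omega,\quad
\mbox{for all }z\in\SP\cup\SO.
\]
Under $(H)$ this holds for every $\theta\in(0,1)$, with $T$ and $C$ depending on
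$\theta$.
\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{ko} and put $\theta=K^{-2}$. For small $\delta$, every
$z\in\SP\cup\SO$ satisfies $\theta z\leq\Psi/K$ in $S_{2\delta}$. By $(R)$ there is
$\sigma\in(0,1/4]$ such that, after decreasing $\delta$,
\[
b\,f(\Psi/K)\leq b\,f(\Psi)^{1-\sigma}=b^\sigma d^{2\sigma-2}
\leq C_1d^{2\sigma-2}\quad\mbox{in }S_\delta.
\]
Decreasing $\delta$ once more, we have
$L(1+d^{2\sigma})\leq-\frac\sigma2\,d^{2\sigma-2}$ in $S_\delta$. Choose
$C_2\geq2C_1/\sigma$ larger than the maximum of $\Psi$ on $\{d=\delta\}$, and set
$y=\theta z-C_2(1+d^{2\sigma})$. Then $y<0$ near $\{d=\delta\}$. Since $Lz\geq0$ and
$y\leq\Psi/K$,
\[
Ly\geq C_1d^{2\sigma-2}\geq b\,f(y^+)\quad\mbox{in }S_\delta.
\]
Hence the function $Tz$ equal to $y^+$ in $S_\delta$ and to $0$ elsewhere belongs to
$\SP\cap\SO$. The stated bounds hold because $\SP\cup\SO$ is uniformly bounded on
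$\{d\geq\delta\}$.
\end{proof}

\begin{lemma}[Perron's method]\label{perron}
Let $\mathcal S$ be $\SP$ or $\SO$, and let $\mathcal F\subset\mathcal S$ be closed
under finite maxima and contain a nonzero element. Suppose that $\mathcal F$ contains
every element of $\mathcal S$ which agrees with an element of $\mathcal F$ outside a
compact subset of $\Omega$. Then $w=\sup\mathcal F$ is a positive solution of the
corresponding problem.
\end{lemma}

\begin{proof}
We work in balls $B$ so small that $L$ obeys the maximum principle in $B$.

For $(P)$, replace $z\in\mathcal F$ in $B$ by the solution with boundary values $z$.
This increases $z$ and gives an element of $\mathcal F$. So in $B$ the function $w$
is the supremum of an upward directed family of solutions, which is bounded by
Lemma~\ref{ko}. By interior estimates $w$ is a solution.

For $(O)$, let $h_z\geq z$ solve $Lh_z=0$ in $B$ with boundary values $z$. Then
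$h=\sup_{z\in\mathcal F}h_z$ satisfies $Lh=0$. Given $\varepsilon>0$, we have
$h_z\leq(1+\varepsilon)\Psi$ if $B$ is a small enough ball about a given point.
Replacing $z$ in $B$ by $\max\{z,h_z/(1+\varepsilon)\}$ then gives an element of
$\mathcal F$. Thus
\[
w\leq h\leq(1+\varepsilon)w\quad\mbox{in }B.
\]
As $\varepsilon$ is arbitrary, $w$ is continuous. By Dini's theorem it is a locally
uniform limit of elements of $\mathcal F$, so $Lw\geq0$. If $w<\Psi$ at the centre of
$B$, then $h\leq\Psi$ in $B$ for small $\varepsilon$ and $B$. In that case we may
replace $z$ by $h_z$ itself, and $w=h$ in $B$.

In both cases $w>0$ by the strong maximum principle.
\end{proof}

\begin{lemma}\label{bar}
There is $\delta_1>0$ such that, for every nonincreasing affine function $\ell$,
\[
L\big[(1-\sqrt d)\,\ell(d)\big]\geq0\geq L\big[(1+\sqrt d)\,\ell(d)\big]
\quad\mbox{in }S_{\delta_1}\cap\{\ell(d)>0\}.
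\]
\end{lemma}

\begin{proof}
For $\chi(t)=(1\pm\sqrt t)\,\ell(t)$ we have $L[\chi(d)]=\chi''+\chi'\Delta d+a\chi$.
Where $\ell>0$,
\[
\chi''=\mp\big(\tfrac14t^{-3/2}\ell+t^{-1/2}|\ell'|\big),\qquad
|\chi'|+|\chi|\leq C\big(t^{-1/2}\ell+|\ell'|\big).
\]
So $\chi''$ dominates for small $t$, uniformly in $\ell$.
\end{proof}

\section{Proof of Theorems~\ref{teo1} and \ref{teo2}}

\begin{proof}[Proof of Theorem~\ref{teo1}]
Let $\ou$ be the supremum of $\SP$ and $\uu$ the supremum of its bounded elements.
Given $M>0$, choose $\tau<\delta_1$ with $\Psi\geq M$ in $S_\tau$. By Lemma~\ref{bar},
$M(1-\sqrt d)(1-d/\tau)^+$ is a bounded element of $\SO$. Hence $\uw\to\infty$ at
$\partial\Omega$. Lemma~\ref{tr} gives
\[
\theta\uw-C\leq\uu,\quad\theta\uu-C\leq\uw,\qquad
\theta\ow-C\leq\ou,\quad\theta\ou-C\leq\ow.
\]
By Lemma~\ref{perron}, $\uu,\ou$ are large solutions of $(P)$ and $\uw,\ow$ are large
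solutions of $(O)$. All four are bounded away from zero, so (\ref{comp}) follows.

By Lemma~\ref{cp}, a supersolution that tends to $\infty$ at $\partial\Omega$
dominates every bounded subsolution. So every large solution of $(P)$ lies between
$\uu$ and $\ou$, and every large solution of $(O)$ lies between $\uw$ and $\ow$. For
the same reason,
\begin{equation}\label{dom}
\uw\leq s\ \mbox{ in }D\quad\mbox{whenever $s$ is positive and satisfies (\ref{maj}) in }D.
\end{equation}

\emph{{\rm(ii)}$\Rightarrow${\rm(iv)}.} Let $h\in\SO$ and let $s$ satisfy (\ref{maj})
in $D=\{h>0\}$. By (\ref{dom}), $h\leq\ow=\uw\leq s$. The function $s-h/2$ is at least
$s/2$, and $h=0$ on $\partial D\cap\Omega$. Hence $s-h/2$ is positive and satisfies
(\ref{maj}) as well. Repeating the argument gives $nh/2\leq s$ for all $n$, so
$h\equiv0$.

\emph{{\rm(iv)}$\Rightarrow${\rm(ii)} and {\rm(iii)}$\Rightarrow${\rm(ii)}.} Put
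$h=\ow-\uw$ and $D=\{h>0\}$. In $D$ we have $\uw<\Psi$, so $L\uw=0$ and $Lh\geq0$
there. Thus $h\in\SO$.

Let $y\in\partial D\cap\Omega$, so that $\ow(y)=\uw(y)$. If this value were less than
$\Psi(y)$, we would have $Lh=0$ near $y$. Then $h$ would vanish near $y$ by the strong
maximum principle, which is impossible. So $\uw=\Psi$ on $\partial D\cap\Omega$, and
$s=\uw$ satisfies (\ref{maj}). Hence $D$ is $\Psi$-finite, and (iv) gives $h\equiv0$.

If instead $\ow\leq K\uw$, then $\uw-h/(2K)$ is positive and also satisfies
(\ref{maj}). By (\ref{dom}), $h\equiv0$.

The implication (ii)$\Rightarrow$(iii) is trivial, and (i)$\Rightarrow$(iii) follows
from (\ref{comp}).

\emph{{\rm(iii)}$\Rightarrow${\rm(i)}.} We adapt a device of Marcus and V\'eron
\cite{mv98}, with rapid growth in place of convexity. By (\ref{comp}),
$t=\sup\ou/\uu$ is finite. Suppose $t>1$. If the supremum were attained,
Lemma~\ref{cp} would give $\ou=t\uu$. Then $bf(t\uu)=t\,bf(\uu)$, contrary to $(A_1)$.

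Hence, as $\lambda\uparrow t$, the nonempty set $D=\{\ou>\lambda\uu\}$ leaves every
compact subset of $\Omega$. By Lemma~\ref{growth}(ii) we can fix
$\lambda\in(\frac{1+t}2,t)$ such that $f(\ou)\geq4tf(\uu)$ in $D$. By Kato's
inequality, $h=(\ou-\lambda\uu)^+$ satisfies
\[
Lh\geq b\big(f(\ou)-\lambda f(\uu)\big)\mathbf 1_D\geq3t\,bf(\uu)\mathbf 1_D.
\]
The function $v=\uu-h/(2t)$ therefore satisfies $v\geq\uu/2$ and
\[
Lv\leq bf(\uu)\mathbf 1_{\Omega\setminus D}\leq bf(v).
\]
It is a supersolution which tends to $\infty$ at $\partial\Omega$, so $\uu\leq v$.
This is false in $D$. Hence $\ou=\uu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}]
The argument is symmetric in the two problems. Let $u$ be a large solution of one of
them. Let $\mathcal F$ be the set of subsolutions $z$ of the other problem with
$\limsup_{d\to0}z/u\leq1$.

Fix $\theta\in(0,1)$ and let $T$ be given by Lemma~\ref{tr}. Then $Tu\in\mathcal F$.
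By Lemma~\ref{perron}, $w=\sup\mathcal F$ solves the other problem, and
$w\geq\theta u-C$. Conversely, if $z\in\mathcal F$, then $Tz$ is a subsolution of the
problem solved by $u$, and $\limsup Tz/u\leq\theta$. By Lemma~\ref{cp}, $Tz\leq u$.
Thus $\theta z-C\leq u$, where $C$ does not depend on $z$. Altogether,
\[
\theta u-C\leq w\leq\theta^{-1}(u+C)\quad\mbox{in }\Omega.
\]
Since $\theta$ is arbitrary and $w$ does not depend on it, $w\sim u$.

By Lemma~\ref{cp}, two large solutions $w_1,w_2$ of the same problem with
$\limsup w_1/w_2\leq1$ satisfy $w_1\leq w_2$. So the correspondence is well defined,
one-to-one and order-preserving in both directions. In particular, it matches the
minimal solutions and the maximal solutions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dist}]
Let $\delta<\min\{\delta_0,\delta_1\}$ and suppose that
$c_1\Phi(d)\leq\Psi\leq c_2\Phi(d)$ in $S_\delta$. Since $\Phi(0^+)=\infty$, also
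$\widehat\Phi(0^+)=\infty$. Hence $\widehat\Phi$ is decreasing near $0$. It is affine
on each component of $\{\widehat\Phi<\Phi\}$, so the contact set
$\{\widehat\Phi=\Phi\}$ accumulates at $0$.

Let $t_0$ be small and let $\ell$ be a supporting line of $\widehat\Phi$ at $t_0$. By
Lemma~\ref{bar}, the function $c_1(1-\sqrt d)(\ell(d)-\Phi(\delta))^+$, extended by
zero outside $S_\delta$, is a bounded element of $\SO$. Therefore
\[
\uw\geq c_1(1-\sqrt d)\big(\widehat\Phi(d)-\Phi(\delta)\big)
\quad\mbox{near }\partial\Omega.
\]
We claim that $\ow\leq c_2(1+\sqrt d)\,\widehat\Phi(d)$ near $\partial\Omega$. This is
clear where $d$ belongs to the contact set. If $(t_1,t_2)$ is a complementary
interval close to $0$, the claim follows from Lemmas~\ref{bar} and \ref{cp} applied in
$\{t_1<d<t_2\}$.

The two estimates show that $\ow/\uw$ is bounded, and Theorem~\ref{teo1} gives the
first assertion. If $\Psi\sim\Phi(d)$, we can take $c_1$ and $c_2$ arbitrarily close
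to $1$, and Theorem~\ref{teo2} gives the second.
\end{proof}

\section{Proof of Theorem~\ref{teo3}}

We first remove the parameter $a$. By $(M)$, $\Psi\leq Cd^{-\gamma}$. If $z$ is a
subsolution of $(O)$ for a value $a_1$ of the parameter, then
$(\Delta+a_2)z\geq-Cd^{-\gamma}$ for any other value $a_2$. As in Lemma~\ref{tr}, the
function $(z-C'(1+\sqrt d))^+$ in a thin strip, extended by zero, is a subsolution for
$a_2$, with $C'$ independent of $z$. So $\uw$ and $\ow$ change only by bounded
functions when $a$ changes. Condition (iii) of Theorem~\ref{teo1} is thus independent
of $a$, and \emph{we take $a=0$}.

Put $n=N-1$ and $I(\xi,r)=\partial\Omega\cap B_r(\xi)$. We write $|\cdot|$ for surface
measure and $(\xi,t)$ for the point $\xi+t\nu(\xi)$. Set
$\psi(\xi,t)=\psi(\xi,\delta_0)$ for $t>\delta_0$. Then $(M)$ holds for all
$0<s\leq t$ and $|\xi-\eta|\leq At$, with a constant depending on $A$. The Poisson
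kernel of $\Omega$ satisfies $\mathcal P(x,\xi)\asymp d(x)|x-\xi|^{-N}$ (see
\cite{kr}). We denote the Poisson integral of a measure or function $g$ by
$\mathcal Pg$.

\begin{lemma}\label{low}
If $\mathfrak m$ is a positive measure on $\partial\Omega$ with
$\mathfrak m(I(\xi,r))\leq r^n\psi(\xi,r)$ for all $\xi$ and $r$, then
$\mathcal P\mathfrak m\leq C\Psi$.
\end{lemma}

\begin{proof}
For $t\leq\delta_0$, condition $(M)$ gives
\[
\mathcal P\mathfrak m(\xi,t)
\leq C\sum_{k\geq0}\frac{t\,\mathfrak m(I(\xi,2^kt))}{(2^kt)^N}
\leq C\sum_{k\geq0}2^{-k(1-\gamma)}\psi(\xi,t).
\]
In the rest of $\Omega$ we use the maximum principle.
\end{proof}

\begin{lemma}\label{up}
Let $\rho:\partial\Omega\to[0,\delta_0]$ be Lipschitz, and suppose that
$g=\psi(\cdot,\rho)$ is integrable. Put
$D_\rho=\Omega\setminus\{(\xi,t):\ 0<t\leq\rho(\xi)\}$. Then
\[
g(\xi)\leq C\,\mathcal Pg(\xi,t)\ \mbox{ for }0<t\leq\rho(\xi),\qquad
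\uw\leq C\,\mathcal Pg\ \mbox{ in }D_\rho.
\]
If $\rho>0$ everywhere, then also $\ow\leq C\,\mathcal Pg$ in $D_\rho$. The constant
depends on $\rho$ only through its Lipschitz constant.
\end{lemma}

\begin{proof}
Let $0<t\leq\rho(\xi)$. On $I(\xi,ct)$ we have $\rho\asymp\rho(\xi)$, and hence
$g\asymp g(\xi)$. This ball has harmonic measure at least $c'$ as seen from $(\xi,t)$,
which gives the first inequality. In particular, $C\,\mathcal Pg\geq\Psi$ on
$\partial D_\rho\cap\Omega$.

The remaining points of $\partial D_\rho$ are the zeros of $\rho$. At such a point $g$
tends to $\infty$, and so does $\mathcal Pg$. Thus (\ref{dom}) applies with
$s=C\,\mathcal Pg$. If $\rho>0$, then $\overline{D_\rho}\subset\Omega$ and the maximum
principle applies to $\ow$.
\end{proof}

We use a system of dyadic cubes on $\partial\Omega$ (see \cite{hk}). For each
$j\geq0$, the cubes of generation $j$ form a finite Borel partition of
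$\partial\Omega$ which refines the previous one. A cube $Q$ of generation $j$ satisfies
\[
I(\xi_Q,c\,l_Q)\subset Q\subset I(\xi_Q,l_Q),\qquad l_Q=l_0\tau^j.
\]
Here $\tau\in(0,1)$ is fixed and $l_0\leq\delta_0$ is a small constant. Put
$\psi_Q=\psi(\xi_Q,l_Q)$. A ball of radius $r$ meets a bounded number of cubes of size
comparable to $\min\{r,l_0\}$. Hence a bound $\mathfrak m(Q)\leq C|Q|\psi_Q$ for all
cubes gives the hypothesis of Lemma~\ref{low}, up to a constant factor.

The next lemma is the usual mechanism behind Frostman's lemma.

\begin{lemma}\label{flow}
Let a cost $c(R)\geq0$ be assigned to each subcube $R$ of $Q$ of generation at most
$j$. Let $m$ be the least total cost of a partition of $Q$ into such cubes. Then there
is a function $g\geq0$ on $Q$, constant on the cubes of generation $j$, with
$\int_Qg=m$ and $\int_Rg\leq c(R)$ for all these $R$.
\end{lemma}

\begin{proof}
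Put $m(R)=c(R)$ in generation $j$. Going upwards, put
$m(R)=\min\{c(R),\sum m(R')\}$, where the sum is over the children $R'$ of $R$. Then
$m(Q)=m$. Give the mass $m$ to $Q$, and let each cube share its mass among its children
in proportion to $m(R')$. Each cube $R$ receives at most $m(R)\leq c(R)$.
\end{proof}

\subsection*{Necessity of (\ref{geo})}
Let $g=\psi(\cdot,\rho)$ be integrable and suppose that $E=\{\rho=0\}$ has
$\mathcal H_\Psi(E)>0$. Note that $|E|=0$.

Apply Lemma~\ref{flow} to the cubes of generation $0$, with $c(R)=|R|\psi_R$ if $R$
meets $E$ and $c(R)=0$ otherwise. The resulting densities have total mass between
$c\,\mathcal H_\Psi(E)$ and $C$. As $j\to\infty$, a subsequence converges weakly to a
nonzero measure $\mathfrak m$ on $E$ with
$\mathfrak m(I(\xi,r))\leq Cr^n\psi(\xi,r)$. By Lemma~\ref{low},
$\mathcal P\mathfrak m\leq C\Psi$, and hence $\mathcal P\mathfrak m\leq C\ow$.

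Suppose that the large solution is unique, so that $\ow=\uw$. By Lemma~\ref{up},
$\mathcal P\mathfrak m\leq C\,\mathcal Pg$ in $D_\rho$. If $0<t\leq\rho(\xi)$, then
$\dist(\xi,E)\geq c\rho(\xi)\geq ct$, and therefore
\[
\mathcal P\mathfrak m(\xi,t)\leq C\,\mathcal P\mathfrak m(\xi,\rho(\xi))
\leq Cg(\xi)\leq C\,\mathcal Pg(\xi,t).
\]
Thus $\mathcal P\mathfrak m\leq C\,\mathcal Pg$ in all of $\Omega$. This forces
$\mathfrak m\leq Cg\,dS$, which is impossible because $\mathfrak m$ is carried by $E$.

\subsection*{Sufficiency of (\ref{geo})}
By Theorem~\ref{teo1} it is enough to show that $\ow(x)\leq C\uw(x)$ for
$x=(\xi_0,t_0)\in S_{\delta_0}$, with $C$ independent of $x$.

Let $\mathcal W$ be the family of maximal cubes $Q$ with $\dist(x,Q)\geq8l_Q$. It is a
finite partition of $\partial\Omega$, and $\dist(x,Q)\asymp l_Q$ for
$Q\in\mathcal W$. Hence $\mathcal W$ contains a bounded number of cubes of each
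generation, and
\[
\mathcal P(x,\cdot)\asymp p_Q:=d(x)\,l_Q^{-N}\quad\mbox{on }I(\xi_Q,2l_Q).
\]

\emph{Step 1: a lower bound for $\uw(x)$.} Let $M_j$ be the infimum of $\psi_R$ over
the cubes of generation at least $j$. Then $M_j\uparrow\infty$. For large $j$, apply
Lemma~\ref{flow} to each $Q\in\mathcal W$, with $c(R)=M_j|R|$ in generation $j$ and
$c(R)=|R|\psi_R$ in the earlier generations. Denote the least cost by $m_j(Q)$; it is
at most $|Q|\psi_Q$. Let $g_j$ be the function on $\partial\Omega$ obtained by putting
the densities together.

We have $g_j\leq M_j$. Hence $\int_Rg_j\leq|R|\psi_R$ for every subcube $R$ of a
member of $\mathcal W$, whatever its generation. Any other cube $R$ is a union of
members of $\mathcal W$. Since $n>\gamma$, and $\mathcal W$ has boundedly many cubes in
each generation, $(M)$ gives
\[
\int_Rg_j\leq\sum_{Q\in\mathcal W,\ Q\subset R}|Q|\psi_Q
\leq C\,l_R^\gamma\psi_R\sum_{Q\in\mathcal W,\ Q\subset R}l_Q^{\,n-\gamma}
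\leq C|R|\psi_R.
\]
By Lemma~\ref{low}, $c\,\mathcal Pg_j$ is a bounded element of $\SO$, with $c$
independent of $x$ and $j$. Setting $m(Q)=\liminf_jm_j(Q)$, we conclude that
\begin{equation}\label{lower}
\uw(x)\geq c\sum_{Q\in\mathcal W}p_Q\,m(Q).
\end{equation}

\emph{Step 2: covering almost all of the boundary.} Fix $Q\in\mathcal W$ and consider
optimal partitions of $Q$ along a subsequence with $m_j(Q)\to m(Q)$. After a diagonal
extraction, each cube belongs either to all but finitely many of these partitions or
to only finitely many. Let $\mathcal A_Q$ consist of the cubes of the first kind. They
are disjoint, and by Fatou's lemma
\begin{equation}\label{cost}
\sum_{R\in\mathcal A_Q}|R|\psi_R\leq m(Q).
\end{equation}
In each optimal partition with $j\geq k$, the cubes of generation at least $k$ have
total measure at most $|Q|\psi_Q/M_k$. For large $j$ its remaining cubes belong to
$\mathcal A_Q$. Letting $k\to\infty$, we see that $\mathcal A_Q$ covers almost all of
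$Q$. Put $\mathcal A=\bigcup_{Q\in\mathcal W}\mathcal A_Q$.

\emph{Step 3: an upper bound for $\ow(x)$.} For a ball $I=I(\xi,r)$ with $r\leq l_0$
put
\[
\rho_I(\eta)=(r-|\eta-\xi|)^+,\qquad g_I=\psi(\cdot,\rho_I)\ \mbox{ on }I,\qquad
g_I=0\ \mbox{ outside }I.
\]
Since $\partial\Omega$ is smooth and $l_0$ is small,
$|\{0<\rho_I<s\}|\leq Csr^{n-1}$. Using $(M)$ and $\gamma<1$, we get
\begin{equation}\label{tent}
\int g_I\,dS\leq C\psi(\xi,r)\int_I\Big(\frac r{\rho_I}\Big)^\gamma dS
\leq Cr^n\psi(\xi,r).
\end{equation}
Let $I_R=I(\xi_R,l_R)$ and $\rho=\sup_{R\in\mathcal A}\rho_{I_R}$. This function is
$1$-Lipschitz, and it is positive almost everywhere by Step 2. Where it is positive
the supremum is attained, so
\[
\psi(\cdot,\rho)\leq\sum_{R\in\mathcal A}g_{I_R}\quad\mbox{a.e.}
\]
By (\ref{cost}) and (\ref{tent}), the right-hand side is integrable. Hypothesis
(\ref{geo}) now shows that the compact set $E=\{\rho=0\}$ has $\mathcal H_\Psi(E)=0$.

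Given $\varepsilon>0$, cover $E$ by finitely many balls $I_i=I(\xi_i,r_i)$ with
$\sum r_i^n\psi(\xi_i,r_i)<\varepsilon$. If $\varepsilon$ is small, then all
$r_i<\min\{t_0,l_0\}$. The function $\widetilde\rho=\max\{\rho,\max_i\rho_{I_i}\}$ is
$1$-Lipschitz and positive everywhere.

We have $x\in D_{\widetilde\rho}$. Indeed, if $R\in\mathcal A$ and $\xi_0\in I_R$,
then $8l_R\leq|x-\xi_R|\leq t_0+l_R$, so $l_R\leq t_0/7$. Hence
$\widetilde\rho(\xi_0)<t_0$.

Finally, $I_R\subset I(\xi_Q,2l_Q)$ for $R\in\mathcal A_Q$. By Lemma~\ref{up},
(\ref{cost}) and (\ref{tent}),
\[
\ow(x)\leq C\sum_{R\in\mathcal A}\mathcal Pg_{I_R}(x)+C\sum_i\mathcal Pg_{I_i}(x)
\leq C\sum_{Q\in\mathcal W}p_Q\,m(Q)+C\varepsilon\,t_0^{-n}.
\]
Letting $\varepsilon\to0$ and using (\ref{lower}), we obtain $\ow(x)\leq C\uw(x)$.
This completes the proof of Theorem~\ref{teo3}. \qed

\begin{thebibliography}{99}

\bibitem{ag} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory},
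Springer, London, 2001.

\bibitem{bm} C. Bandle and M. Marcus, \emph{``Large'' solutions of semilinear elliptic
equations: existence, uniqueness and asymptotic behaviour}, J. Anal. Math. \textbf{58}
(1992), 9--24.

\bibitem{be} R. J. Berman, \emph{From Monge--Amp\`ere equations to envelopes and
geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019), 365--394.

\bibitem{bi} L. Bieberbach, \emph{$\Delta u=e^u$ und die automorphen Funktionen},
Math. Ann. \textbf{77} (1916), 173--212.

\bibitem{ccw} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der
Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem{ccm} F.-C. C\^{\i}rstea and V. R\u adulescu, \emph{Existence and uniqueness of
blow-up solutions for a class of logistic equations}, Commun. Contemp. Math.
\textbf{4} (2002), 559--586.

\bibitem{cr02} F.-C. C\^{\i}rstea and V. R\u adulescu, \emph{Uniqueness of the blow-up
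boundary solution of logistic equations with absorbtion}, C. R. Math. Acad. Sci. Paris
\textbf{335} (2002), 447--452.

\bibitem{cr} F.-C. C\^{\i}rstea and V. R\u adulescu, \emph{Boundary blow-up in
nonlinear elliptic equations of Bieberbach--Rademacher type}, Trans. Amer. Math. Soc.
\textbf{359} (2007), 3275--3286; arXiv:math/0506121.

\bibitem{cdg} O. Costin, L. Dupaigne and O. Goubet, \emph{Uniqueness of large
solutions}, J. Math. Anal. Appl. \textbf{395} (2012), 806--812.

\bibitem{ddm} E. N. Dancer, Y. Du and L. Ma, \emph{Asymptotic behavior of positive
solutions of some elliptic problems}, Pacific J. Math. \textbf{210} (2003), 215--228.

\bibitem{dh} Y. Du and Q. Huang, \emph{Blow-up solutions for a class of semilinear
elliptic and parabolic equations}, SIAM J. Math. Anal. \textbf{31} (1999), 1--18.

\bibitem{gls} J. Garc\'{\i}a-Meli\'an, R. Letelier-Albornoz and J. Sabina de Lis,
\emph{Uniqueness and asymptotic behaviour for solutions of semilinear problems with
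boundary blow-up}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3593--3602.

\bibitem{hk} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling
metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{iv} O. Ivrii, \emph{Critical structures of inner functions}, arXiv:2011.07730.

\bibitem{in} O. Ivrii and A. Nicolau, \emph{Beurling--Carleson sets, inner functions
and a semilinear equation}, Anal. PDE \textbf{17} (2024); arXiv:2210.01270.

\bibitem{ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl.
Math. \textbf{10} (1957), 503--510.

\bibitem{kim} S. Kim, \emph{Boundary blow-up solutions: gradient asymptotics and
uniqueness}, arXiv:2608.17186.

\bibitem{ko} B. Korenblum, \emph{Cyclic elements in some spaces of analytic functions},
Bull. Amer. Math. Soc. \textbf{5} (1981), 317--318.

\bibitem{kr} S. G. Krantz, \emph{Calculation and estimation of the Poisson kernel},
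J. Math. Anal. Appl. \textbf{302} (2005), 143--148.

\bibitem{lm} A. C. Lazer and P. J. McKenna, \emph{On a problem of Bieberbach and
Rademacher}, Nonlinear Anal. \textbf{21} (1993), 327--335.

\bibitem{ln} C. Loewner and L. Nirenberg, \emph{Partial differential equations
invariant under conformal or projective transformations}, Contributions to Analysis,
Academic Press, New York, 1974, pp. 245--272.

\bibitem{lmv} J. L\'opez-G\'omez, L. Maire and L. V\'eron, \emph{General uniqueness
results for large solutions}, Z. Angew. Math. Phys. \textbf{71} (2020);
arXiv:1912.10861.

\bibitem{mv98} M. Marcus and L. V\'eron, \emph{The boundary trace of positive solutions
of semilinear elliptic equations: the subcritical case}, Arch. Rational Mech. Anal.
\textbf{144} (1998), 201--231.

\bibitem{mv03} M. Marcus and L. V\'eron, \emph{Existence and uniqueness results for
large solutions of general nonlinear elliptic equations}, J. Evol. Equ. \textbf{3}
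(2003), 637--652.

\bibitem{os} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J.
Math. \textbf{7} (1957), 1641--1647.

\bibitem{rad} H. Rademacher, \emph{Einige besondere Probleme partieller
Differentialgleichungen}, Die Differential- und Integralgleichungen der Mechanik und
Physik I, 2nd ed., Rosenberg, New York, 1943, pp. 838--845.

\bibitem{ro} J. W. Roberts, \emph{Cyclic inner functions in the Bergman spaces and weak
outer functions in $H^p$, $0<p<1$}, Illinois J. Math. \textbf{29} (1985), 25--38.

\bibitem{sh} A. E. Shishkov, \emph{Large and very singular solutions to semilinear
elliptic equations}, arXiv:2108.09089.

\end{thebibliography}
\end{document}
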